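\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage[square]{natbib}
\usepackage[utf8]{inputenc}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\HH}{{\mathbb H}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\title{A real-variable proof of uniqueness\\ in Cauchy wavelet phase retrieval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the theorem of Mallat and Waldspurger according to which a function
in the Hardy space of the upper half-plane is determined, up to a global phase,
by its modulus on the boundary and on one horizontal line. It implies that an
analytic signal is determined in the same sense by the modulus of its Cauchy
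wavelet transform at two scales.

We give a proof of about one page, based on Plancherel's formula and the
Weierstrass approximation theorem. The principle is that equality of moduli on
two lines spreads to an arithmetic progression of lines, which turns the
question into a moment problem. No factorization and no study of zeros is
needed. The results for finite signals follow as corollaries.
\end{abstract}

\section{Introduction}

In phase retrieval, a signal is observed through linear measurements of which
only the absolute values are recorded. Such data cannot distinguish $f$ from
$e^{i\phi}f$, and the first question is whether they leave any other ambiguity.
For the Fourier transform they do, even if the signal is known to vanish on a
half-line \citep{akutowicz}.

The measurements considered here are the convolutions of $f$ with a family of
wavelets $(\psi_j)_{j\in\Z}$:
\begin{equation*}
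\mbox{find }f\in L^2(\R),\mbox{ given }|f\star\psi_j|\mbox{ for }j\in\Z.
\end{equation*}
For Cauchy wavelets, \citet{mw} proved that two values of $j$ suffice to
determine the positive frequencies of $f$, up to a global phase. They derived
this from a uniqueness theorem in the Hardy space $H^2$ of the upper half-plane.

Their proof splits four functions into Blaschke, outer and singular factors. It
continues a quotient of Blaschke products to the whole plane, identifies the
singular measures, and shows that the difference of the zero multiplicities is
periodic, which the Blaschke condition allows only if this difference vanishes.
The survey \citep{gkr} describes the same route. The shortest earlier argument
that we know of is that of \citet{cp}, written for $H^1$. It also relies on the
inner--outer factorization, on the boundary behavior of the factors, on the
continuation of Blaschke products and on the Blaschke condition. Related results
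for entire functions on parallel lines \citep{wellershoff,liehr} likewise go
through a factorization and the periodicity of zeros.

We show that all these tools can be dispensed with. In particular, our proof of
the statement about wavelets uses no complex analysis.

\subsection{Outline and results}

Section \ref{s:uniqueness} proves the uniqueness results of \citep{mw}, under
their original hypotheses. For wavelets, the statement is the following.

\begin{thm*}
Let $(\psi_j)_{j\in\Z}$ be Cauchy wavelets and let $f,g\in L^2(\R)$ have no
negative frequencies. If $|f\star\psi_j|=|g\star\psi_j|$ for two distinct values
of $j$, then $f=e^{i\phi}g$ for a real number $\phi$.
\end{thm*}

In paragraph \ref{ss:theorem}, we state the main theorem in the Fourier domain
and translate it into the Hardy space and wavelet statements. Paragraph
\ref{ss:discrete} deduces the case of finite signals. The proof itself is in
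paragraph \ref{ss:proof}. It consists of one instance of Plancherel's formula,
used in two steps:
\begin{itemize}
\item equality of the moduli at heights $0$ and $\alpha$ implies equality at
heights $2\alpha,3\alpha,\dots$;
\item these equalities say that certain integrable functions have all their
moments equal to zero.
\end{itemize}

Several ingredients have been used before. The fact that the modulus at one
height determines a product of values at two symmetric heights, and the idea of
dividing this product by a known modulus, appear in the stability analysis and
the algorithm of \citep[sections 5 and 6]{mw}. The same fact underlies
\citep{waldspurger}. Both papers obtain it by holomorphic extension. Our second
step combines the moment argument of \citet{lerch} with the usual passage from a
signal to its rank-one kernel, as in \citep{csv}. \citet{gl} argue in this way
for the Gabor transform, with a M\"untz-type theorem, and \citet{fuhr} gives a
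related completeness criterion for continuous wavelet transforms. To our
knowledge, the new point is the first step, which makes this linear argument
applicable when only two scales are given.

\subsection{Notations}

We write $\N=\{0,1,2,\dots\}$ and $\HH=\{z\in\C:\Im z>0\}$. The Fourier transform
is normalized by $\hat f(\omega)=\int_\R f(x)e^{-i\omega x}dx$ and its inverse is
$\mathcal F^{-1}$. Plancherel's formula then reads:
\begin{equation*}
\int_\R f\,\overline{g}=\frac{1}{2\pi}\int_\R \hat f\,\overline{\hat g}
\qquad\forall f,g\in L^2(\R).
\end{equation*}
Elements of $L^2(\R^+)$ are extended by zero to $\R$. Equalities between
measurable functions hold almost everywhere.

\section{Uniqueness from two scales}\label{s:uniqueness}

\subsection{Definition of the wavelets}

Fix $a>1$ and $p>0$. Let $\rho\in L^\infty(\R)$ vanish nowhere and satisfy
$\rho(a\omega)=\rho(\omega)$ for almost every $\omega$. As in \citep{mw}, the
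wavelets are given by:
\begin{equation}\label{eq:wavelets}
\hat\psi_j(\omega)=\rho(\omega)\,(a^j\omega)^p\,e^{-a^j\omega}\,1_{\omega>0}
\qquad\forall j\in\Z.
\end{equation}
Cauchy wavelets correspond to $\rho=1$. For $f\in L^2(\R)$, we have
$f\star\psi_j=\mathcal F^{-1}(\hat f\hat\psi_j)$. This depends only on the
analytic part $f_+=\mathcal F^{-1}(2\hat f\,1_{\omega>0})$.

Changing the scale amounts to applying an exponential mask in frequency:
\begin{equation}\label{eq:mask}
\hat\psi_l(\omega)=a^{(l-j)p}\,e^{-(a^l-a^j)\omega}\,\hat\psi_j(\omega).
\end{equation}
This leads us to associate, to any $u,v\in L^2(\R^+)$, the functions:
\begin{equation}\label{eq:Fy}
F_y=\mathcal F^{-1}\big(u(\omega)e^{-y\omega}\big),\qquad
G_y=\mathcal F^{-1}\big(v(\omega)e^{-y\omega}\big)\qquad\forall y\geq0.
\end{equation}
They belong to $L^2(\R)$. When $y>0$ they are also bounded, because
$u(\omega)e^{-y\omega}$ and $v(\omega)e^{-y\omega}$ are integrable by the
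Cauchy--Schwarz inequality.

\subsection{Uniqueness theorem}\label{ss:theorem}

\begin{thm}\label{thm:main}
Let $u,v\in L^2(\R^+)$ and $\alpha>0$. If
\begin{equation*}
|F_0|=|G_0|\quad\mbox{and}\quad|F_\alpha|=|G_\alpha|,
\end{equation*}
then $u=e^{i\phi}v$ for a real number $\phi$.
\end{thm}

We prove this in paragraph \ref{ss:proof}. Up to the change $x\to-x$, it is the
result of \citep{mw} on the Fourier transform with two masks. Their main theorem
is the same statement, expressed with holomorphic functions.

\begin{cor}[Theorem 2.1 of \citealp{mw}]\label{cor:hardy}
Let $\alpha>0$ and let $F,G$ be holomorphic on $\HH$, with
\begin{equation}\label{eq:hardy}
\sup_{y>0}\int_\R\big(|F(x+iy)|^2+|G(x+iy)|^2\big)dx<+\infty.
\end{equation}
Assume that, for almost every $x\in\R$:
\begin{equation*}
|F(x+i\alpha)|=|G(x+i\alpha)|\quad\mbox{and}\quad
\lim_{y\to0^+}|F(x+iy)|=\lim_{y\to0^+}|G(x+iy)|.
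\end{equation*}
Then $F=e^{i\phi}G$ for a real number $\phi$.
\end{cor}

\begin{proof}
The Paley--Wiener theorem \citep[Theorem 19.2]{rudin} states that a holomorphic
function on $\HH$ whose $L^2$ norms on horizontal lines are bounded has the form
$z\mapsto\frac1{2\pi}\int_0^\infty u(\omega)e^{i\omega z}d\omega$, with
$u\in L^2(\R^+)$. So \eqref{eq:hardy} provides $u,v\in L^2(\R^+)$ such that
$F(\cdot+iy)=F_y$ and $G(\cdot+iy)=G_y$ for all $y>0$.

By Plancherel's formula and dominated convergence, $(F_y,G_y)\to(F_0,G_0)$ in
$L^2$ when $y\to0^+$. Along a suitable sequence, the convergence also holds
almost everywhere. The hypothesis on the limits thus gives $|F_0|=|G_0|$, and
theorem \ref{thm:main} applies.
\end{proof}

\begin{cor}[Corollary 2.2 of \citealp{mw}]\label{cor:wavelets}
Let the wavelets be as in \eqref{eq:wavelets}, let $j<l$ be integers and let
$f,g\in L^2(\R)$. If
\begin{equation*}
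|f\star\psi_j|=|g\star\psi_j|\quad\mbox{and}\quad|f\star\psi_l|=|g\star\psi_l|,
\end{equation*}
then $f_+=e^{i\phi}g_+$ for a real number $\phi$.
\end{cor}

\begin{proof}
Take $u=\hat f\hat\psi_j$, $v=\hat g\hat\psi_j$ and $\alpha=a^l-a^j$. Then
$F_0=f\star\psi_j$ and, by \eqref{eq:mask}, $F_\alpha=a^{(j-l)p}f\star\psi_l$. The
same holds for $G_0$, $G_\alpha$ and $g$. Theorem \ref{thm:main} gives
$\hat f\hat\psi_j=e^{i\phi}\hat g\hat\psi_j$, and $\hat\psi_j(\omega)\neq0$ for
$\omega>0$.
\end{proof}

If $f$ and $g$ have no negative frequencies, the conclusion is $f=e^{i\phi}g$,
as announced in the introduction. If they are real-valued, it is
$f=\Re(e^{i\phi}g_+)$.

\subsection{Discrete case}\label{ss:discrete}

Finite signals need no separate proof, because a vector can be regarded as a
step function.

\begin{cor}\label{cor:discrete}
Let $b,c\in\C^d$, let $\alpha>0$ and let $N\geq2d-1$ be an integer. Set:
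\begin{equation*}
P_y(x)=\sum_{m=0}^{d-1}b_me^{-my}e^{imx},\qquad
Q_y(x)=\sum_{m=0}^{d-1}c_me^{-my}e^{imx}.
\end{equation*}
If $|P_y(x)|=|Q_y(x)|$ for all $x\in\frac{2\pi}{N}\Z$ and $y\in\{0,\alpha\}$,
then $b=e^{i\phi}c$ for a real number $\phi$.
\end{cor}

\begin{proof}
For $y\in\{0,\alpha\}$, the trigonometric polynomial $|P_y|^2-|Q_y|^2$ has degree
at most $d-1$ and vanishes at $N\geq 2d-1$ points of a period, so it is zero.
Take $u=\sum_mb_m1_{[m,m+1)}$ and $v=\sum_mc_m1_{[m,m+1)}$. Then:
\begin{equation*}
F_y=P_y\chi_y,\qquad G_y=Q_y\chi_y,\qquad\mbox{where }
\chi_y=\mathcal F^{-1}\big(1_{[0,1)}(\omega)e^{-y\omega}\big).
\end{equation*}
Hence $|F_y|=|G_y|$ for $y\in\{0,\alpha\}$, and theorem \ref{thm:main} applies.
\end{proof}

This contains the two discrete uniqueness results of \citep[section 2.3]{mw}.
With $d=n$ and $N=2n-1$, it says that $4n-2$ masked Fourier moduli determine a
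vector of $\C^n$ up to a global phase. For the discrete wavelet transform of
$f,g\in\C^n$ ($n$ even) at scales $j<l$, take $d=n/2$, $N=n$, $\alpha=a^l-a^j$,
$b_m=(\hat f\hat\psi_j)[m+1]$ and $c_m=(\hat g\hat\psi_j)[m+1]$. Equality of the
moduli at both scales then gives $\hat f[k]=e^{i\phi}\hat g[k]$ for
$1\leq k\leq n/2$.

\subsection{Proof of theorem \ref{thm:main}}\label{ss:proof}

\begin{proof}
For $s,t\geq0$ and $\xi\in\R$, define:
\begin{equation*}
D_{s,t}=F_s\overline{F_t}-G_s\overline{G_t},\qquad
K_\xi(\omega)=u(\omega+\xi)\overline{u(\omega)}-v(\omega+\xi)\overline{v(\omega)}.
\end{equation*}
Both functions are integrable, and $D_{t,t}=|F_t|^2-|G_t|^2$. When $t>0$, we also
have $D_{s,t}\in L^2(\R)$, since $F_t$ and $G_t$ are bounded.

Apply Plancherel's formula to $F_s(x)e^{-i\xi x}$ and $F_t(x)$, do the same with
$G$, and subtract. This gives:
\begin{equation}\label{eq:key}
\widehat{D_{s,t}}(\xi)=\frac{e^{-s\xi}}{2\pi}
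\int_0^\infty K_\xi(\omega)\,e^{-(s+t)\omega}\,d\omega\qquad\forall\xi\in\R.
\end{equation}
Thus, \emph{up to a positive factor, $\widehat{D_{s,t}}(\xi)$ depends on $s$ and
$t$ only through $s+t$.}

\medskip
\noindent\textbf{First step: $D_{n\alpha,n\alpha}=0$ for all $n\in\N$.}

For $n=0$ and $n=1$, this is the hypothesis. Suppose that it holds for $n-1$ and
$n$, and put $s=(n-1)\alpha$, $t=(n+1)\alpha$. Since $D_{n\alpha,n\alpha}=0$ and
$s+t=2n\alpha$, equation \eqref{eq:key} shows that $D_{s,t}=0$. In particular:
\begin{equation*}
|F_s|\,|F_t|=|G_s|\,|G_t|.
\end{equation*}
But $|F_s|=|G_s|$. So, at almost every point:
\begin{equation}\label{eq:alternative}
F_s=G_s=0\qquad\mbox{or}\qquad|F_t|=|G_t|.
\end{equation}
In the first case $D_{s,2t-s}$ vanishes at this point, and in the second
$D_{t,t}$ does. These two functions of $L^2(\R)$ are therefore orthogonal. Their
indices have the same sum, so Plancherel's formula and \eqref{eq:key} give:
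\begin{equation*}
0=2\pi\int_\R D_{s,2t-s}\,\overline{D_{t,t}}
=\int_\R e^{(t-s)\xi}\,\big|\widehat{D_{t,t}}(\xi)\big|^2\,d\xi.
\end{equation*}
Hence $D_{t,t}=0$, which completes the induction.

\medskip
\noindent\textbf{Second step: $u=e^{i\phi}v$.}

Fix $\xi\in\R$. By the first step and \eqref{eq:key}:
\begin{equation*}
\int_0^\infty K_\xi(\omega)\,\big(e^{-2\alpha\omega}\big)^n\,d\omega=0
\qquad\forall n\in\N.
\end{equation*}
In the variable $r=e^{-2\alpha\omega}$, the measure $K_\xi(\omega)d\omega$ is
thus a finite complex measure on $[0,1]$ that annihilates every polynomial. By
the Weierstrass approximation theorem it annihilates every continuous function,
so it is zero. Hence $K_\xi=0$ almost everywhere.

The case $\xi=0$ reads $|u|=|v|$. If $u=0$, we are done. Otherwise, by Fubini's
theorem, we can choose $\omega_0$ such that $|u(\omega_0)|=|v(\omega_0)|\neq0$
and $K_\xi(\omega_0)=0$ for almost every $\xi$. The last equality means:
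\begin{equation*}
u(\omega_0+\xi)=\frac{\,\overline{v(\omega_0)}\,}{\,\overline{u(\omega_0)}\,}\;
v(\omega_0+\xi)\qquad\mbox{for a.e. }\xi\in\R,
\end{equation*}
and the constant factor has modulus $1$.
\end{proof}

\begin{rem}
The induction can also be closed by analyticity. If $u\neq0$, then $F_s$ is
non-zero on a set of positive measure. By \eqref{eq:alternative}, the
real-analytic function $D_{t,t}$ vanishes almost everywhere on this set, hence on
all of $\R$.
\end{rem}

\section{Conclusion}

We have derived the uniqueness theorems of \citep{mw}, continuous and discrete,
from the single identity \eqref{eq:key}. It propagates the equality of moduli
from two heights to infinitely many, and then expresses these equalities as the
vanishing of moments. Holomorphic functions occur only in corollary
\ref{cor:hardy}, where the Paley--Wiener theorem translates the hypothesis.

The argument depends on the exponential form of the mask \eqref{eq:mask}, so it
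does not cover general wavelets. It is also qualitative: the stability estimates
of \citep{mw} are separate results, which we have not addressed.

\end{document}
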